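\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{protocol}{Protocol}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\renewcommand{\L}{\mathcal L}
\renewcommand{\O}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\W}{\mathbf W}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\KL}{KL}

\title{The price of nonnegative probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the logarithmic rate at which one can win by betting against a forecaster who replaces Wigner's quasiprobability distribution by a probability distribution. For a particle of mean energy $E$ the rate is of order $\log E$ per measurement. The states that achieve it come from class field towers.
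\end{abstract}

\section{Introduction}

A forecaster may refuse to use negative probabilities. If forecasts are tested by betting, the refusal has a price, and we can ask how high the price is.

Gurevich and Vovk \cite{GV} gave a betting protocol in which Wigner's distribution predicts the result of measuring a linear combination of position and momentum before the combination is chosen. They derived a law of large numbers for this protocol and observed that no probability distribution can make exactly the same predictions. This leaves open whether some probability distribution predicts almost as well.

In this note we answer that question. At large energy $E$, a gambler can multiply his capital by $E^{1/500}$ per measurement against every forecaster who uses only nonnegative probabilities. A suitable such forecaster holds the factor down to $15\sqrt E$. The first bound is the main result. It rests on a state and a family of measurement outcomes, each almost certain in that state, such that any one pair of values of position and momentum agrees with only a polynomially small fraction of them.

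\section{Quantum measurement with two forecasters}

As in \cite{GV}, the system is a particle on a line. A state is a unit vector $\psi\in L^2(\R)$, and it is \emph{nice} if it is smooth and has compact support. After rescaling position and momentum by a common factor we may take $\hbar=1/(2\pi)$. The position and momentum operators are then
\[
 (X\psi)(x)=x\psi(x),\qquad (P\psi)(x)=\frac1{2\pi i}\psi'(x),
\]
and the momentum has density $|\hat\psi|^2$, where $\hat\psi(y)=\int\psi(x)e^{-2\pi ixy}\,dx$.

The \emph{energy} of $\psi$ is the mean value $2\pi(\|X\psi\|^2+\|P\psi\|^2)$ of the oscillator Hamiltonian $H=(X^2+P^2)/\hbar$. This operator has an orthonormal basis of Schwartz eigenfunctions, with eigenvalues $1,3,5,\dots$.

For a linear form $z=ax+bp$, let $w^z_\psi$ be the probability distribution of the observable $aX+bP$ in state $\psi$. For a signed measure $\mu$ on $\R^2$, let $\mu^z$ be its image under $z$. Put
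\[
 W_{\phi,\chi}(x,p)=\int\phi^*\Bigl(x+\frac y2\Bigr)\chi\Bigl(x-\frac y2\Bigr)e^{2\pi iyp}\,dy .
\]
Wigner's distribution $\W_\psi$ \cite{Wigner} is the signed measure with density $W_\psi=W_{\psi,\psi}$. For a nice state it satisfies
\begin{equation}\label{marg}
 \W_\psi^z=w^z_\psi\qquad\text{for all }z,
\end{equation}
and no other signed measure does \cite{Bertrand,BG}. By approximation, \eqref{marg} holds for all Schwartz states. Hudson's theorem \cite{Hudson} says that $W_\psi\ge0$ only for Gaussian $\psi$, so every nice state involves negative probabilities.

We add to the Wigner-style protocol of \cite{GV} an energy bound $E$ and a second forecaster, Rival, who must use probability distributions. Skeptic keeps one account, $\K$, against Quantum Mechanics and another, $\L$, against Rival. (For games with two forecasters, see \cite{Vovk}.)

\begin{protocol}[Quantum measurement with a rival]\label{prot}\mbox{}\rm
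\begin{itemize}
\item[] $\K_0:=1$, $\L_0:=1$.
\item[] FOR $n=1,2,\dots$,
 \begin{enumerate}
 \item Experimenter names a nice state $\psi_n$ of energy at most $E$.
 \item Quantum Mechanics forecasts $\W_{\psi_n}$, and Rival forecasts a probability distribution $\mu_n$ on $\R^2$.
 \item Experimenter names a linear form $z_n=a_nx+b_np$.
 \item Skeptic names Borel functions $f_n,g_n:\R\to[0,\infty)$ with
 \[
  \int f_n\,dw^{z_n}_{\psi_n}=\int g_n\,d\mu_n^{z_n}=1 .
 \]
 \item Reality names the result $r_n\in\R$.
 \item $\K_n:=\K_{n-1}f_n(r_n)$ and $\L_n:=\L_{n-1}g_n(r_n)$.
 \end{enumerate}
\end{itemize}
\end{protocol}

Every player sees all earlier moves. In particular, Rival knows the state and may adapt his forecasts in any way. Nothing stochastic is assumed about Reality.

\begin{theorem}\label{thm}
In Protocol~\ref{prot} with sufficiently large $E$, the following hold.
\begin{enumerate}
\item[\rm(a)] Experimenter and Skeptic have a joint strategy ensuring
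\[
 \K_N\L_N\ge E^{N/500}\qquad\text{for all }N .
\]
It uses a single state and a fixed set of at most $E^{1/111}$ observables.
\item[\rm(b)] Rival and Reality have a joint strategy ensuring
\[
 \K_N\le2\quad\text{and}\quad\L_N\le2\bigl(15\sqrt E\bigr)^N\qquad\text{for all }N .
\]
\end{enumerate}
\end{theorem}

Say that Experimenter and Skeptic \emph{force} an event if they can make $\K_N$ unbounded whenever the event fails. (By a standard argument \cite[\S3.2]{SV01}, they can then make $\K_N\to\infty$, as required in \cite{GV}.) The \emph{price of nonnegativity} $V(E)$ is the supremum of the numbers $v$ for which they can force $\liminf_N N^{-1}\log\L_N\ge v$. The theorem immediately gives its order.

\begin{corollary}\label{cor:price}
For sufficiently large $E$,
\[
 \tfrac1{500}\log E\le V(E)\le\tfrac12\log E+\log15 .
\]
\end{corollary}

The same proof gives a statement with no game in it. It concerns the Kullback--Leibler divergence $\KL$, which van Dam, Gill and Gr\"unwald \cite{DGG} used to measure the strength of Bell experiments.

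\begin{corollary}\label{cor:kl}
The bounds of Corollary~\ref{cor:price} also hold for
\[
 \sup_\psi\,\inf_\mu\,\sup_z\,\KL\bigl(w^z_\psi\,\big\|\,\mu^z\bigr),
\]
where $\psi$ ranges over nice states of energy at most $E$ and $\mu$ over probability distributions on $\R^2$.
\end{corollary}

\begin{remark}
The closest earlier tests are Tsirelson's inequality \cite{Tsirelson} and its extensions to more observables \cite{ZALS,PHNG,ZS}. They detect Wigner negativity from the signs of the results $r_n$. A centred Gaussian forecast gives each sign probability $1/2$, so a bet on the sign at most doubles $\L$, whatever the energy. For two or more particles, Wigner negativity is equivalent to contextuality of these measurements \cite{BCE}, but the equivalence gives no rate. We know of no earlier test of this kind whose gain grows with the energy.
\end{remark}

\section{Rival's best defence, up to a power}

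A natural forecast for Rival is $|W_\psi|$, normalized. We apply this idea separately to ranges of eigenvalues of $H$, so that only the mean energy enters the bound.

\begin{proposition}\label{prop:upper}
For every state $\psi$ of energy at most $E$ there is a probability distribution $\mu$ on $\R^2$ such that $w^z_\psi\le15\sqrt E\,\mu^z$ for all $z$.
\end{proposition}

\begin{proof}
First let $\phi$ be a combination of eigenfunctions of $H$ with eigenvalues at most $\lambda$. Plancherel's theorem gives $\|W_{\phi,\chi}\|_2=\|\phi\|\|\chi\|$. The definition and an integration by parts give
\[
 2xW_{\phi,\chi}=W_{X\phi,\chi}+W_{\phi,X\chi},\qquad
 2pW_{\phi,\chi}=W_{P\phi,\chi}+W_{\phi,P\chi}.
\]
Hence
\[
 4(x^2+p^2)W_\phi=\hbar W_{H\phi,\phi}+\hbar W_{\phi,H\phi}+2W_{X\phi}+2W_{P\phi},
\]
and so $\|(x^2+p^2)W_\phi\|_2\le\hbar\lambda\|\phi\|^2$. Let $\omega=1+(x^2+p^2)/(\hbar\lambda)$. By the Cauchy--Schwarz inequality,
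\begin{equation}\label{L1}
 \|W_\phi\|_1\le\|\omega W_\phi\|_2\,\|1/\omega\|_2\le2\|\phi\|^2\sqrt{\pi\hbar\lambda}=\sqrt{2\lambda}\,\|\phi\|^2 .
\end{equation}

Now write $\psi=\sum_{k\ge0}\phi_k$, where $\phi_0$ collects the eigenvalues at most $E$ and $\phi_k$, for $k\ge1$, collects those in $(4^{k-1}E,4^kE]$. The energy bound gives $\sum_k4^k\|\phi_k\|^2\le1+4=5$. Let $\nu$ be the measure with density $2\sum_k2^k|W_{\phi_k}|$. By \eqref{L1},
\[
 \nu(\R^2)\le2\sqrt{2E}\sum_k4^k\|\phi_k\|^2\le15\sqrt E .
\]
Let $\Pi$ be the spectral projection of $aX+bP$ for a Borel set $A$. The Cauchy--Schwarz inequality and \eqref{marg} give
\[
 w^z_\psi(A)=\|\Pi\psi\|^2\le2\sum_k2^k\|\Pi\phi_k\|^2
 =2\sum_k2^k\iint_{z\in A}W_{\phi_k}\,dx\,dp\le\nu^z(A).
\]
Take $\mu=\nu/\nu(\R^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}(b)]
Put $M=15\sqrt E$. Rival forecasts the distribution that Proposition~\ref{prop:upper} provides for $\psi_n$. Then $\int g_n\,dw^{z_n}_{\psi_n}\le M$, so
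\[
 \int\bigl(\K_{n-1}f_n+M^{-n}\L_{n-1}g_n\bigr)\,dw^{z_n}_{\psi_n}\le\K_{n-1}+M^{-(n-1)}\L_{n-1}.
\]
Reality chooses a point $r_n$ at which the integrand does not exceed the right-hand side. Thus $\K_n+M^{-n}\L_n$ never exceeds its initial value $2$.
\end{proof}

The upper bound in Corollary~\ref{cor:kl} follows directly from Proposition~\ref{prop:upper}.

\section{Almost certain outcomes that rarely fit together}

The lower bounds come from the following proposition, proved in the next section.

\begin{proposition}\label{prop:lower}
For every $d\in\{16,32,64,\dots\}$ there are a nice state $\psi$ of energy at most $2^{111d}$, a set $T$ of $2^d$ real numbers, and closed sets $A_t\subseteq\R$, $t\in T$, such that
\begin{enumerate}
\item[\rm(i)] $w_\psi^{p-tx}(A_t)\ge1-2^{-d}$ for every $t\in T$;
\item[\rm(ii)] every point $(x,p)\in\R^2$ satisfies $p-tx\in A_t$ for at most $2^{d/2}$ values of $t$.
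\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm}(a)]
Let $d$ be the largest power of two with $2^{111d}\le E$, and put $\eps=2^{-d/2}$. Then $d\ge16$ for large $E$, and $2^{222d}>E$, so $\eps<E^{-1/444}$.

Experimenter always names the state $\psi$ of Proposition~\ref{prop:lower}. Integrating (ii) with respect to Rival's forecast gives
\[
 \frac1{|T|}\sum_{t\in T}\mu_n^{p-tx}(A_t)\le\eps .
\]
So Experimenter can choose $z=z_n=p-tx$ such that $A=A_t$ satisfies $\mu_n^z(A)\le\eps$. By (i), its complement $A^c$ satisfies $w^z_\psi(A^c)\le\eps$. Skeptic plays
\[
 f_n=1+\frac{\mathbf 1_{A^c}-w^z_\psi(A^c)}{2\eps},\qquad
 g_n=1+\frac{\mathbf 1_{A}-\mu_n^z(A)}{2\eps}.
\]
These moves are legal. Both functions are at least $1/2$, and at every point one of them is at least $1/(2\eps)$. Therefore, everywhere on $\R$,
\[
 f_ng_n\ge\frac1{4\eps}>\frac{E^{1/444}}4\ge E^{1/500},
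\]
where the last inequality holds for $E\ge2^{8000}$.
\end{proof}

For the lower bound in Corollary~\ref{cor:kl}, take the same $\psi,z,f_n,g_n$ with $\mu_n=\mu$. Two applications of Jensen's inequality give
\[
 \KL(w^z_\psi\|\mu^z)\ge\int\log g_n\,dw^z_\psi
 \ge\frac{\log E}{500}-\int\log f_n\,dw^z_\psi\ge\frac{\log E}{500}.
\]

\begin{remark}
Suppose that Experimenter must fix a set of $J$ observables before the game. For large $J$ and $E$ the price is then of order $\log\min(J,E)$. For the lower bound, also require $2^d\le J$ in the proof above. For the upper bound, Rival has a second option besides Proposition~\ref{prop:upper}. He averages $J$ probability distributions, each with the correct image for one of the observables, and obtains $w^z_\psi\le J\mu^z$.
\end{remark}

\section{A state from a class field tower}

Consider first the ideal state $\sum_{\xi\in\Z}\delta(x-\xi)$ of Gottesman, Kitaev and Preskill \cite{GKP}. In this state $X$ and $P$ are integers, but $P-X$ lies in $\Z+\frac12$. No point $(x,p)$ has all three properties. Such parity obstructions are familiar from work on contextuality in phase space \cite{PC,ABSRG}.

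The ring $\Z$ has only two classes modulo $2$, whereas the ring of integers of a number field of degree $d$ has $2^d$. We view that ring as a lattice in $\R^d$, use one coordinate as the position of the particle, and damp the other coordinates by Gaussians. To keep the energy exponential in $d$, we take fields of bounded root discriminant.

\begin{remark}
Projecting a weighted lattice to a line is Meyer's cut-and-project method \cite{Meyer}. The use of class field towers to obtain a power gain goes back to coding theory \cite{Lenstra}. It also underlies the recent counterexamples to the unit distance and sum-product conjectures \cite{Alon,BSSZ}.
\end{remark}

\subsection*{The field}

We use two published results.

\begin{itemize}
\item A real quadratic field with at least eight ramified primes has an infinite Hilbert $2$-class field tower, unramified at all finite and infinite places. This is a case of the Golod--Shafarevich theorem \cite{GS,Roquette}.
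\item The covering radius of a lattice in $\R^d$, multiplied by the length of a shortest nonzero vector of the dual lattice, is at most $d/2$ \cite[Theorem~2.2]{Banaszczyk}.
\end{itemize}

Put
\[
 D=3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot23\cdot29=170255085,\qquad\theta=\sqrt D .
\]
Then $D\equiv5\pmod8$ and $1+D<2^{28}$. The Galois group of the tower over $\Q(\theta)$ is an infinite pro-$2$ group, so it has open subgroups of every index $2^k$. Hence there is a totally real field $F\subset\R$ of degree $d$ that contains $\Q(\theta)$ and is unramified over it.

Let $\O$ be the ring of integers of $F$. The different of $F$ is $\theta\O$ and its discriminant is $D^{d/2}$. The prime $2$ is inert in $\Q(\theta)$ and unramified in $F$. Thus
\begin{equation}\label{two}
 2\O=\p_1\cdots\p_m,\qquad m\le d/2,
\end{equation}
with distinct primes $\p_l$, each of residue degree at least $2$.

Write $\xi_1=\xi,\xi_2,\dots,\xi_d$ for the images of $\xi\in F$ under the real embeddings. Put $\epsilon_j=\theta_j/\theta=\pm1$, so that $\epsilon_1=1$, and put $\kappa=D^{-1/4}>2^{-7}$. The lattice $\Lambda$ below has covolume $1$, and its dual is $\Lambda^*$:
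\[
 \Lambda=\{(\kappa\xi_j)_{j\le d}:\xi\in\O\},\qquad
 \Lambda^*=\{(\kappa\epsilon_j\xi_j)_{j\le d}:\xi\in\O\}.
\]
A nonzero $\xi\in\O$ satisfies $\prod_j|\xi_j|\ge1$. So two distinct points of $\Lambda^*$ differ by at least $\kappa$ in some coordinate.

The dual of the lattice $\{(\xi_j)_j:\xi\in2\O\}$ is the image of $(2\theta)^{-1}\O$. By the inequality of arithmetic and geometric means, its nonzero vectors have length at least $\sqrt{d/(4D)}$. The covering radius of the former lattice is therefore at most $\sqrt{dD}$. So we can choose a set $T\ni0$ of representatives of $\O/2\O$ with $\sum_jt_j^2\le dD$ for all $t\in T$. Put $\rho_j=\rho_j(t)=(1+t_j^2)^{1/2}$. The same inequality of means gives
\begin{equation}\label{rho}
 \prod_j\rho_j\le(1+D)^{d/2}<2^{14d}.
\end{equation}

By \eqref{two}, squaring is a bijection of $\O/2\O$. For $t\in T$ choose $s\in\O$ with $s^2\equiv t\pmod{2\O}$. We claim that
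\begin{equation}\label{parity}
 \Tr(t\xi^2/\theta)\equiv\Tr(s\xi/\theta)\pmod 2\qquad\text{for all }\xi\in\O .
\end{equation}
Indeed, $\theta\equiv1\pmod{2\O}$ and $D$ is odd. For $\eta\in\O$, the integer $\Tr(\eta/\theta)$ is therefore congruent modulo $2$ to $D\Tr(\eta/\theta)=\Tr(\eta\theta)$, and hence to $\Tr\eta$. Also $\Tr(\eta^2)\equiv(\Tr\eta)^2\equiv\Tr\eta\pmod2$. Taking $\eta=s\xi$ in the last congruence proves \eqref{parity}.

Let $b=(\kappa\epsilon_js_j/2)_{j\le d}$. In terms of $u\in\Lambda$, congruence \eqref{parity} says that
\begin{equation}\label{one}
 \exp\Bigl(i\pi\sum_j\epsilon_jt_ju_j^2+2\pi i\langle b,u\rangle\Bigr)=1 .
\end{equation}
We denote the shifted dual lattice by
\begin{equation}\label{shift}
 \Lambda_t=\Lambda^*+b=\{(\kappa\epsilon_j\zeta_j/2)_{j\le d}:\ \zeta\in\O,\ \zeta^2\equiv t\ (\mathrm{mod}\ 2\O)\}.
\end{equation}

\subsection*{The state and the sets}

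Put $R=2^{55d}$ and
\begin{gather*}
 G(x,u)=\exp\Bigl(-\pi R^2(x-u)^2-\frac{\pi(x+u)^2}{4R^2}\Bigr),\\
 \phi(x)=\sum_{u\in\Lambda}G(x,u_1)\,e^{-\pi(u_2^2+\dots+u_d^2)} .
\end{gather*}
The summand is a decaying Gaussian in $(x,u)\in\R^{1+d}$, so $\phi$ is a Schwartz function. All terms are positive, and the term $u=0$ alone gives
\begin{equation}\label{norm}
 \|\phi\|^2\ge\Bigl(2R^2+\frac1{2R^2}\Bigr)^{-1/2}\ge\frac1{2R}.
\end{equation}
We work with the state $\psi=\phi/\|\phi\|$ and make it nice later.

For $t\in T$, $y\in\R$ and $v\in\R^d$, put
\[
 q=q(y,v)=\Bigl(\frac{R(v_1-y)}{\rho_1},\frac{v_2}{\rho_2},\dots,\frac{v_d}{\rho_d}\Bigr),\qquad
 \delta_t(y)=\min_{v\in\Lambda_t}|q(y,v)| .
\]
The function $\delta_t$ is continuous. The closed sets of Proposition~\ref{prop:lower} are
\[
 A_t=\{y:\delta_t(y)\le6\sqrt d\}.
\]

\subsection*{The quantum probabilities}

Since $P-tX=e^{i\pi tX^2}Pe^{-i\pi tX^2}$, the distribution $w_\psi^{p-tx}$ has density $|\phi_t|^2/\|\phi\|^2$, where
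\[
 \phi_t(y)=\int\phi(x)\,e^{-i\pi tx^2-2\pi ixy}\,dx .
\]
We need two Gaussian integrals. For real $\tau$ and $\rho=(1+\tau^2)^{1/2}$,
\begin{align}
 \Bigl|\int e^{-\pi u^2+i\pi\tau u^2+2\pi iuv}\,du\Bigr|&=\rho^{-1/2}e^{-\pi v^2/\rho^2},\label{g1}\\
 \Bigl|\iint G(x,u)\,e^{-i\pi\tau(x^2-u^2)-2\pi i(xy-uv)}\,dx\,du\Bigr|&=\rho^{-1}G(y/\rho,v/\rho).\label{g2}
\end{align}
Both follow from the formula
\[
 \int e^{-\pi\alpha^{\top}B\alpha+2\pi i\langle\alpha,\beta\rangle}\,d\alpha=(\det B)^{-1/2}e^{-\pi\beta^{\top}B^{-1}\beta},
\]
valid for symmetric $B$ with positive definite real part. For \eqref{g1}, take $B=1-i\tau$. For \eqref{g2}, take
\[
 \alpha=\Bigl(\frac{x+u}2,\,x-u\Bigr),\qquad
 \beta=-\Bigl(y-v,\,\frac{y+v}2\Bigr),\qquad
 B=\begin{pmatrix}R^{-2}&i\tau\\ i\tau&R^2\end{pmatrix},
\]
for which $\det B=\rho^2$ and $\operatorname{Re}B^{-1}=\rho^{-2}\operatorname{diag}(R^2,R^{-2})$.

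Substitute the series for $\phi$ into $\phi_t(y)$, and multiply the term indexed by $u$ by the left-hand side of \eqref{one}. The terms are the values on $\Lambda$ of a Schwartz function of $u$, so Poisson summation applies. The factor $e^{2\pi i\langle b,u\rangle}$ shifts the dual sum from $\Lambda^*$ to $\Lambda_t$. The term indexed by $v\in\Lambda_t$ is a product of integrals: \eqref{g2} with $\tau=t$ in the first coordinate, and \eqref{g1} with $\tau=\epsilon_jt_j$ in the others. Hence
\begin{equation}\label{poisson}
 |\phi_t(y)|\le\rho_1^{-1}\prod_{j\ge2}\rho_j^{-1/2}
 \sum_{v\in\Lambda_t}\exp\Bigl(-\pi|q|^2-\frac{\pi(y+v_1)^2}{4R^2\rho_1^2}\Bigr).
\end{equation}
For $t=0$ all these integrals are positive, and $\Lambda_0$ differs from $\Lambda$ only in the signs of coordinates $2,\dots,d$. So the same computation shows that $\hat\phi=\phi$.

To bound the sum in \eqref{poisson}, use $R\ge1$ to get
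\[
 \frac{|q|^2}4+\frac{(y+v_1)^2}{4R^2\rho_1^2}\ge\frac{(y-v_1)^2+(y+v_1)^2}{4R^2\rho_1^2}\ge\frac{y^2}{2R^2\rho_1^2}.
\]
The sum is therefore at most
\[
 \exp\Bigl(-\frac{\pi\delta_t(y)^2}2-\frac{\pi y^2}{2R^2\rho_1^2}\Bigr)\sum_{v\in\Lambda_t}e^{-\pi|q|^2/4}.
\]
Partition $\R^d$ into half-open cubes of side $\kappa$, with a vertex at $(y,0,\dots,0)$. Each cube contains at most one point of $\Lambda_t$. Bounding each term by its supremum over the cube, and using $R\ge1$ again, we get
\[
 \sum_{v\in\Lambda_t}e^{-\pi|q|^2/4}
 \le\prod_j\Bigl(2\sum_{k\ge0}e^{-\pi k^2\kappa^2/(4\rho_j^2)}\Bigr)
 \le\prod_j\Bigl(2+\frac{2\rho_j}\kappa\Bigr)\le2^{9d}\prod_j\rho_j .
\]
By \eqref{rho}, the total constant in \eqref{poisson} is at most $2^{9d}\prod_{j\ge2}\rho_j^{1/2}\le2^{16d}$. With \eqref{norm}, this gives the density bound
\begin{equation}\label{density}
 \frac{|\phi_t(y)|^2}{\|\phi\|^2}\le2R\cdot2^{32d}\exp\Bigl(-\pi\delta_t(y)^2-\frac{\pi y^2}{R^2\rho_1^2}\Bigr).
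\end{equation}

Now $e^{-36\pi}<2^{-163}$ and $\rho_1<2^{14d}$. Integrating \eqref{density} outside $A_t$ yields
\[
 w_\psi^{p-tx}(A_t^c)\le2R^2\rho_1\,2^{32d}\,2^{-163d}\le2^{1-7d}<2^{-d}.
\]
For the energy, use \eqref{density} with $t=0$ and split the integral at $y^2=72dR^2$:
\[
 \|P\psi\|^2\le72dR^2+2R\cdot2^{32d}e^{-36\pi d}\int y^2e^{-\pi y^2/(2R^2)}\,dy\le73dR^2 .
\]
Here the integral equals $\sqrt2R^3/\pi<R^3/2$, so the second term is at most $2^{-21d}R^2$. Since $\hat\psi=\psi$, we have $\|X\psi\|=\|P\psi\|$. The energy is thus at most $292\pi d\,2^{110d}$, which is less than $2^{111d}$ for $d\ge16$.

Finally, multiply $\psi$ by a smooth cutoff that equals $1$ on a long interval, and normalize. As the interval grows, the resulting nice states converge to $\psi$ in the Schwartz topology. Their energies and their probabilities of the finitely many sets $A_t$ converge too. Our inequalities are strict, so one of these nice states satisfies the energy bound and (i).

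\subsection*{The classical count}

It remains to prove (ii). Fix $(x,p)\in\R^2$ and let $U=\{t\in T:p-tx\in A_t\}$. Take $t,t',t''\in U$. For $y=p-tx$, choose $v\in\Lambda_t$ with $|q(y,v)|\le6\sqrt d$, and let $\zeta\in\O$ correspond to $v$ in \eqref{shift}. Then
\[
 \zeta_1=\frac2\kappa\Bigl(y+\frac{\rho_1q_1}R\Bigr),\qquad
 |\zeta_j|=\frac2\kappa\rho_j|q_j|\quad(j\ge2).
\]
Use primes for the corresponding objects for $t'$ and $t''$, and consider the algebraic integer
\[
 \gamma=(t'-t'')\zeta+(t''-t)\zeta'+(t-t')\zeta'' .
\]

We show that $\gamma=0$. The Cauchy--Schwarz inequality gives $|t'_j-t''_j|\le\rho'_j\rho''_j$, and similarly for the other two differences. So, for $j\ge2$,
\[
 |\gamma_j|\le\frac2\kappa\,\rho_j\rho_j'\rho_j''\bigl(|q_j|+|q_j'|+|q_j''|\bigr).
\]
For $j=1$ the same bound holds with an extra factor $1/R$, because $y,y',y''$ come from a single point $(x,p)$ and therefore satisfy
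\[
 (t'-t'')y+(t''-t)y'+(t-t')y''=0 .
\]
The average of $|q_j|+|q_j'|+|q_j''|$ over $j$ is at most $18$, so their product is at most $18^d$. By \eqref{rho},
\[
 \prod_j|\gamma_j|\le R^{-1}\bigl(2^8\cdot2^{42}\cdot18\bigr)^d<1 .
\]
The norm of $\gamma$ is an integer, so $\gamma=0$.

Now reduce modulo one of the primes $\p_l$ in \eqref{two}. Since $t\equiv\zeta^2$, and likewise for $t'$ and $t''$,
\begin{align*}
 0=\gamma&\equiv(\zeta'^2-\zeta''^2)\zeta+(\zeta''^2-\zeta^2)\zeta'+(\zeta^2-\zeta'^2)\zeta''\\
 &=(\zeta-\zeta')(\zeta'-\zeta'')(\zeta''-\zeta)\pmod{\p_l}.
\end{align*}
(This is the classical fact that a line meets a conic in at most two points.) Hence two of $\zeta,\zeta',\zeta''$ agree modulo $\p_l$, and so do two of $t,t',t''$.

The triple was arbitrary, so $U$ meets at most two residue classes modulo each $\p_l$. An element of $T$ is determined by its residues modulo $\p_1,\dots,\p_m$. Therefore $|U|\le2^m\le2^{d/2}$. This completes the proof of Proposition~\ref{prop:lower}.\qed

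\section{Conclusion}

No probability distribution is a good substitute for Wigner's distribution in all states, even for a single particle and even if it is chosen with full knowledge of the state. In the worst case, the substitution costs a power of the energy per measurement.

We have found the order of $V(E)$ but not the constant: the exponent lies between $1/500$ and $1/2$. The lower value has not been optimized, and our proof gives it only for $E\ge2^{8000}$, so the result is asymptotic. The true exponent, and the size of the price at laboratory energies, remain open.

\end{document}
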